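\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\title{The Frobenius inequality and the isometry theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Uu}{\mathbb{U}}
\newcommand{\Vv}{\mathbb{V}}
\newcommand{\Ii}{\mathbb{I}}
\newcommand{\Dgm}{\mathsf{Dgm}}
\newcommand{\dgm}{\mathsf{dgm}}
\newcommand{\Aa}{\mathsf{A}}
\newcommand{\Bb}{\mathsf{B}}
\newcommand{\Dd}{\mathsf{D}}
\newcommand{\inter}{\mathrm{d_i}}
\newcommand{\bottle}{\mathrm{d_b}}
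\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\img}{im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\spn}{span}
\newcommand{\step}[1]{\smallskip{\bf\small #1}}

\begin{document}

\begin{abstract}
The interleaving distance between two q-tame persistence modules is equal to the bottleneck distance between their diagrams. We give a short proof of this theorem from the definitions. The stability half follows from the Frobenius rank inequality by sorting. It needs no interval decomposition, interpolation, marriage theorem or approximation by finite modules. The same inequality constructs the persistence diagram. The converse half follows from an inductive choice of bases.
\end{abstract}

\maketitle
\tableofcontents

%-------------------------------------------------------------------
\section*{Introduction}

Our aim is a short and complete proof of the isometry theorem, in the form stated by Chazal, de Silva, Glisse and Oudot~\cite[Theorem~4.11]{CdSGO}: any two q-tame persistence modules over the real line satisfy
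\[
\inter(\Uu,\Vv)=\bottle(\dgm(\Uu),\dgm(\Vv)).
\]
We assume only linear algebra. Even the existence of the diagrams is proved along the way.

The theorem is known, and several of our constructions have predecessors, which are named below. The contribution is to show how little is needed to make them work. There are three points.
\begin{itemize}
\item
The Frobenius inequality is the only algebraic fact behind stability. It also lets us write down the persistence diagram directly, one column at a time.

\item
Given an interleaving, the ranks of the cross maps $U_s\to V_t$ have a diagram of their own. The Frobenius inequality compares this `mixed' diagram with $\dgm(\Uu)$ column by column, and with $\dgm(\Vv)$ row by row. Each of its points therefore names one point of $\dgm(\Uu)$ and one of $\dgm(\Vv)$, and these pairs are the matching.

\item
For the converse we need bases. The diagram tells us in advance how many vectors to look for and when each must vanish. We choose them in turn, and a dimension count shows that they span.
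\end{itemize}
All of this takes place in the given q-tame modules. There is no finite case to be proved first, and the same arguments cover infinite diagrams and points at infinity.

\bigskip{\bf Overview.}
Section~\ref{sec:modules} recalls the Frobenius inequality. Section~\ref{sec:rank} constructs the diagram of an abstract rank function. Section~\ref{sec:interleaving} attaches a rank function to an interleaving. The isometry theorem is stated and proved in section~\ref{sec:isometry}. Its two halves are independent, and a reader who wants only stability may skip section~\ref{subsec:converse}. Section~\ref{sec:examples} has two illustrations.

\bigskip{\bf Related Work.}
Stability was proved for functions by Cohen-Steiner, Edelsbrunner and Harer~\cite{CEH}, and for interleaved modules by Chazal, Cohen-Steiner, Glisse, Guibas and Oudot~\cite{CCGGO}. The converse is due to Lesnick~\cite{Lesnick}; see also Bubenik and Scott~\cite{BS}. The proof in~\cite{CdSGO} constructs diagrams from rectangle measures, joins the two modules by a path, tracks the diagram along the path, and ends with a compactness argument. Its converse rests on smoothing and a decomposition theorem of Webb~\cite{Webb}. That paper also has stability theorems for measures and for modules that are not q-tame, which we do not treat.

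Three later proofs of stability are more direct. Each begins with modules that have been decomposed into intervals.
\begin{itemize}
\item
Bauer and Lesnick~\cite{BL} apply Crawley-Boevey's decomposition theorem~\cite{CB} to the source, target and image of a morphism. They prove a structure theorem for submodules and quotients, then an induced matching theorem, and then pass from pointwise finite-dimensional modules to q-tame ones.

\item
Bjerkevik~\cite{Bjerkevik} writes an interleaving as a pair of matrices indexed by intervals, and uses a triangularity argument to verify the hypothesis of Hall's marriage theorem.

\item
Moy~\cite{Moy} reads a matching from the pivots of a reduced matrix when the modules have finite type. Two rounds of approximation extend this to locally finite and then to q-tame modules.
\end{itemize}
For other approaches under finiteness hypotheses, see \cite{GM,KS,MP}.

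The closest work is~\cite{BL}, and \emph{the matching we construct is essentially theirs}. Our mixed diagram is a shift of the diagram of their image module, and they introduced the rule of pairing, in order of length, the intervals that share an endpoint. What is new here is the proof that the matching exists and has the right size. The Frobenius inequality replaces the decomposition theorem, the structure theorem and the induced matching theorem, and it applies to q-tame modules as they stand.

Recovering a diagram from ranks is an old idea~\cite{FL,CEH,CFFFL}, and Bergomi and Vertechi~\cite{BV} take the Frobenius inequality as an axiom for this purpose. Decorated numbers come from~\cite{CdSGO}. The statement of our Theorem~\ref{thm:basis} is due to Chazal, Crawley-Boevey and de Silva~\cite{CCBdS}. Our proof of it borrows the filtration by images and the lifting argument from~\cite{CB}, and combines them with the familiar `elder rule'.

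%-------------------------------------------------------------------
\section*{Multisets and decorations}

Repeated elements of a multiset carry labels, so that multisets can be handled as sets.

A {\bf decorated number} is one of the symbols $p^-$, $p^+$ with $p\in\Rr$, or one of $-\infty^+$, $+\infty^-$. We write $p^*$ for a decorated number with underlying value~$p$. These symbols are ordered by their values, with ties broken by
\[
-\infty<-\infty^+,\qquad p^-<p<p^+,\qquad +\infty^-<+\infty.
\]
They are the cuts of the real line: every initial segment of $\Rr$ equals $\{t\mid t<p^*\}$ for exactly one~$p^*$, and any two decorated numbers are separated by a real number.

The indices $b,c,s,t$ are always real, whereas $a$ may be $-\infty$ and $d$ may be $+\infty$. A statement holds {\bf for $a,b$ close to $p^*$} if there are $a_0<p^*<b_0$ such that it holds whenever $a_0\le a<p^*<b\le b_0$.

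%-------------------------------------------------------------------
\section{Persistence Modules}
\label{sec:modules}

\subsection{Modules over the real line}

Fix any field~$\kk$. A {\bf persistence module} $\Vv$ consists of $\kk$-vector spaces $V_t$ for $t\in\Rr$ and linear maps $v_s^t:V_s\to V_t$ for $s\le t$, with $v_t^t=1$ and $v_c^tv_s^c=v_s^t$. We set $V_{-\infty}=V_{+\infty}=0$. The module is {\bf q-tame} if
\[
r_\Vv(s,t)=\rank(v_s^t)
\]
is finite for all $s<t$. The spaces $V_t$ themselves may have infinite dimension.

\subsection{The Frobenius inequality}

The following fact is classical.

\begin{lemma}[Frobenius]
\label{lem:frobenius}
Let $E_1\to E_2\to E_3\to E_4$ be linear maps, and let $r_{ij}$ be the rank of the composite $E_i\to E_j$. If $r_{23}<\infty$, then
\[
r_{24}-r_{14}\le r_{23}-r_{13},
\qquad\text{or equivalently}\qquad
r_{13}-r_{14}\le r_{23}-r_{24}.
\]
\end{lemma}

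\begin{proof}
The map $E_3\to E_4$ induces a surjection
\[
\frac{\img(E_2\to E_3)}{\img(E_1\to E_3)}
\longrightarrow
\frac{\img(E_2\to E_4)}{\img(E_1\to E_4)}.
\qedhere
\]
\end{proof}

%-------------------------------------------------------------------
\section{Rank Functions}
\label{sec:rank}

\subsection{Abstract rank functions}

The cross maps of a $\delta$-interleaving advance the index by at least~$\delta$, so we allow a gap next to the diagonal.

\begin{definition}
Let $\delta\ge0$. A {\bf rank function with gap $\delta$} assigns a nonnegative integer $r(s,t)$ to each pair with $s+\delta<t$, in such a way that
\begin{equation}
\label{eq:rank}
r(b,d)-r(a,d)\le r(b,c)-r(a,c)
\qquad\text{whenever $a<b$ and $b+\delta<c<d$.}
\end{equation}
Here $r$ is taken to be zero when either argument is infinite.
\end{definition}

The case $d=+\infty$ says that $r$ is nondecreasing in its first argument. By Lemma~\ref{lem:frobenius}, if $\Vv$ is q-tame then $r_\Vv$ is a rank function with gap~$0$.

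\subsection{The diagram of a rank function}

A {\bf column} is the set of decorated points $(p^*,q^*)$ with a given first coordinate, and a {\bf row} is the set with a given second coordinate.

\begin{theorem}
\label{thm:diagram}
Let $r$ be a rank function with gap $\delta$. There is a unique multiset $\Dgm(r)$ of decorated points $(p^*,q^*)$, with $p+\delta<q$, such that
\begin{equation}
\label{eq:count}
r(s,t)=\card\{(p^*,q^*)\in\Dgm(r)\mid p^*<s,\ t<q^*\}
\qquad\text{whenever $s+\delta<t$.}
\end{equation}
\end{theorem}

\begin{proof}
Fix $p^*$ and $t>p+\delta$. The nonnegative integer $r(b,t)-r(a,t)$ can only decrease as $a$ and $b$ approach~$p^*$ from either side. It is therefore constant for $a,b$ close to~$p^*$. Call this constant the {\bf jump} $n_{p^*}(t)$.

By~\eqref{eq:rank}, the jump is nonincreasing in~$t$. So for each $i\ge1$ the set of $t$ with $n_{p^*}(t)\ge i$ is an initial segment of $(p+\delta,+\infty)$. If it is nonempty, let $q_i^*$ be its upper cut. This gives a list $q_1^*\ge q_2^*\ge\cdots$, possibly empty or infinite, such that for all $t>p+\delta$
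\begin{equation}
\label{eq:list}
n_{p^*}(t)\ge i
\quad\Longleftrightarrow\quad
\text{$q_i^*$ exists and $t<q_i^*$.}
\end{equation}

Let $\Dgm(r)$ consist of the points $(p^*,q_i^*)$, for all $p^*$ and~$i$. Its column at $p^*$ has $n_{p^*}(t)$ points above height~$t$, so the right-hand side of~\eqref{eq:count} is $\sum_{p^*<s}n_{p^*}(t)$. This sum equals $r(s,t)$. Indeed, the nondecreasing function $r(\cdot,t)$ reaches each of the levels $1,\dots,r(s,t)$ at exactly one cut $p^*<s$, and the jump at $p^*$ counts the levels reached there.

Conversely, a multiset $\Dd$ satisfying~\eqref{eq:count} has exactly $r(b,t)-r(a,t)$ points above height~$t$ in the columns between $a$ and~$b$. For $a,b$ close to~$p^*$, these finitely many points all lie in the column at~$p^*$. So that column has $n_{p^*}(t)$ points above each height $t>p+\delta$, which determines it.
\end{proof}

\begin{remark}
Rows and columns play symmetric roles. Rearranging~\eqref{eq:rank} shows that the {\bf reflection} $(s,t)\mapsto r(-t,-s)$ is again a rank function with gap~$\delta$. By uniqueness, its diagram is obtained from $\Dgm(r)$ by $(p^*,q^*)\mapsto(-q^*,-p^*)$, where negation reverses the decoration.
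\end{remark}

\subsection{Diagrams of persistence modules}

For a q-tame module $\Vv$, put $\Dgm(\Vv)=\Dgm(r_\Vv)$. Erasing the decorations gives the {\bf persistence diagram} $\dgm(\Vv)$, a multiset of points $(p,q)$ with $-\infty\le p<q\le+\infty$.

\begin{remark}
This is the diagram of~\cite{CdSGO}. There the decorated diagram is defined by requiring the number of its points in a rectangle to be the measure of that rectangle, and the measure of $[-\infty,s]\times[t,+\infty]$ is $r_\Vv(s,t)$. Its off-diagonal part thus satisfies~\eqref{eq:count}, and equals $\Dgm(\Vv)$ by uniqueness. Points on the diagonal are excluded from $\dgm(\Vv)$ in both definitions.
\end{remark}

%-------------------------------------------------------------------
\section{Interleaving}
\label{sec:interleaving}

\subsection{Interleaved modules}

A {\bf homomorphism of degree $\delta$} from $\Uu$ to $\Vv$ is a family $\Phi$ of linear maps $\phi_t:U_t\to V_{t+\delta}$ commuting with the structure maps. An example, for $\delta\ge0$, is the shift $1_\Vv^\delta=(v_t^{t+\delta})$ from $\Vv$ to itself. A {\bf $\delta$-interleaving} is a pair of homomorphisms $\Phi:\Uu\to\Vv$ and $\Psi:\Vv\to\Uu$ of degree $\delta\ge0$ with
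\[
\Psi\Phi=1_\Uu^{2\delta},\qquad \Phi\Psi=1_\Vv^{2\delta}.
\]
These relations imply that a composite of structure maps and interleaving maps depends only on its source and target. We may therefore leave such arrows unlabelled.

\subsection{The mixed rank function}

Given a $\delta$-interleaving of q-tame modules, define
\[
w(s,t)=\rank(U_s\to V_t)\qquad\text{for $s+\delta<t$.}
\]
This is finite, because the map factors through $v_{s+\delta}^t$.

\begin{lemma}[Strip lemma]
\label{lem:strip}
The function $w$ is a rank function with gap~$\delta$. For $a<b<t-\delta$ we have
\begin{equation}
\label{eq:vertical}
r_\Uu(b,t+\delta)-r_\Uu(a,t+\delta)
\;\le\; w(b,t)-w(a,t)
\;\le\; r_\Uu(b,t-\delta)-r_\Uu(a,t-\delta),
\end{equation}
and for $s+\delta<c<d$ we have
\begin{equation}
\label{eq:horizontal}
r_\Vv(s-\delta,c)-r_\Vv(s-\delta,d)
\;\le\; w(s,c)-w(s,d)
\;\le\; r_\Vv(s+\delta,c)-r_\Vv(s+\delta,d).
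\end{equation}
\end{lemma}

\begin{proof}
Each assertion is an instance of Lemma~\ref{lem:frobenius}. For the first, use $U_a\to U_b\to V_c\to V_d$. For the left and right halves of~\eqref{eq:vertical}, use
\[
U_a\to U_b\to V_t\to U_{t+\delta}
\qquad\text{and}\qquad
U_a\to U_b\to U_{t-\delta}\to V_t.
\]
For the left and right halves of~\eqref{eq:horizontal}, use
\[
V_{s-\delta}\to U_s\to V_c\to V_d
\qquad\text{and}\qquad
U_s\to V_{s+\delta}\to V_c\to V_d.
\qedhere
\]
\end{proof}

We call $\Dgm(w)$ the {\bf mixed diagram} of the interleaving. By~\eqref{eq:count}, the terms of~\eqref{eq:vertical} count points in vertical strips, and those of~\eqref{eq:horizontal} count points in horizontal strips.

%-------------------------------------------------------------------
\section{The Isometry Theorem}
\label{sec:isometry}

\subsection{The two distances}

The {\bf interleaving distance} $\inter(\Uu,\Vv)$ is the infimum of those $\delta$ for which a $\delta$-interleaving exists.

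A {\bf $\delta$-matching} between two diagrams is a bijection between a subset of one and a subset of the other, such that:
\begin{itemize}
\item
if $(p,q)$ is matched with $(p',q')$, then $|p-p'|\le\delta$ and $|q-q'|\le\delta$;
\item
if a point $(p,q)$ of either diagram is unmatched, then $q-p\le2\delta$.
\end{itemize}
An infinite coordinate is at distance $0$ from itself and at distance $\infty$ from everything else. The {\bf bottleneck distance} $\bottle$ is the infimum of those $\delta$ for which a $\delta$-matching exists. In both definitions the infimum of the empty set is~$\infty$.

\subsection{The isometry theorem}

\begin{theorem}
\label{thm:isometry}
If $\Uu$ and $\Vv$ are q-tame, then $\inter(\Uu,\Vv)=\bottle(\dgm(\Uu),\dgm(\Vv))$.
\end{theorem}

The inequality $\inter\le\bottle$ follows from Theorem~\ref{thm:converse}, and the inequality $\bottle\le\inter$ from Theorem~\ref{thm:stability}.

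\subsection{The converse stability theorem}
\label{subsec:converse}

To turn a matching into linear maps, we must represent the points of a diagram by vectors. The {\bf radical} of $\Vv$ is the submodule with spaces
\[
(\rad\Vv)_t=\bigcup_{s<t}\img(v_s^t).
\]

\begin{theorem}
\label{thm:basis}
Let $\Vv$ be q-tame. To each point $\alpha=(p^*,q^*)$ of $\Dgm(\Vv)$ one can assign vectors $x_t^\alpha\in V_t$, for $t>p$, so that:
\begin{itemize}
\item
$v_s^t(x_s^\alpha)=x_t^\alpha$ for $p<s\le t$, and $x_t^\alpha=0$ for $t>q^*$;
\item
for each $t$, the vectors $x_t^\alpha$ with $p<t<q^*$ form a basis of $(\rad\Vv)_t$.
\end{itemize}
\end{theorem}

\begin{proof}
In the first two steps we fix a column $p^*$, with jump $n=n_{p^*}$ and list $q_1^*\ge q_2^*\ge\cdots$ as in~\eqref{eq:list}.

\step{Step 1: threads.}
Let $t>p$. As $a$ and $b$ approach $p^*$, the finite-dimensional spaces $\img(v_a^t)\subseteq\img(v_b^t)$ move monotonically towards each other. So for $a,b$ close to $p^*$ they take constant values $X_t\subseteq Y_t$, and
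\[
\dim(Y_t/X_t)=n(t).
\]
For $p<s\le t$, using the same $a,b$ at both indices, we see that $v_s^t$ maps $X_s$ onto $X_t$ and $Y_s$ onto~$Y_t$.

A {\bf thread} is a family $(x_t\in Y_t\mid t>p)$ with $v_s^t(x_s)=x_t$. Every vector of $Y_c$ belongs to a thread: lift it successively along a sequence $c>c_1>c_2>\cdots$ tending to~$p$, and push forward to the other indices.

\step{Step 2: one column.}
We choose a thread $x^i$ for each point $(p^*,q_i^*)$, by induction on~$i$, so that:
\begin{enumerate}
\item[(i)] $x^i_t=0$ for $t>q_i^*$;
\item[(ii)] $x^1_t,\dots,x^i_t$ are linearly independent modulo $X_t$ for $p<t<q_i^*$.
\end{enumerate}
Put $Z_t=X_t+\spn(x^1_t,\dots,x^{i-1}_t)$. Choose $c$ with $p<c<q_i^*$ so that $n(c)$ is as small as possible. Since $n(c)\ge i$, there is a vector $y\in Y_c$ outside~$Z_c$.

If $q_i$ is finite, we correct $y$ as follows. Among the nested spaces $Y_c\cap\ker(v_c^d)$ with $q_i^*<d<+\infty$, choose the smallest. Since $n(d)<i$, statement~(ii) for the first $n(d)$ threads gives $Y_d=Z_d=v_c^d(Z_c)$. After subtracting an element of $Z_c$ from~$y$, we may therefore assume that $v_c^d(y)=0$. By the choice of~$d$, it follows that $v_c^t(y)=0$ for all $t>q_i^*$.

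Let $x^i$ be a thread through~$y$. Then (i) holds. Statement~(ii) holds at $t=c$, because $y\notin Z_c$. It holds for $t<c$, because a relation at $t$ would push forward to one at~$c$. It holds for $c<t<q_i^*$, because there $n(t)=n(c)$ and so the surjection $Y_c/X_c\to Y_t/X_t$ is an isomorphism.

\step{Step 3: all columns.}
Make these choices in every column. Fix $s<t$, and consider the vectors $x_t^\alpha$ with $p^*<s$ and $t<q^*$. They lie in $\img(v_s^t)$, and by~\eqref{eq:count} their number is its dimension.

They are also independent. Given a nontrivial relation, let $p^*$ be the rightmost column involved. The terms from the other columns lie in $\img(v_a^t)$ for some $a<p^*$, and hence in the space $X_t$ of the column~$p^*$. Reducing modulo $X_t$ contradicts~(ii).

So these vectors form a basis of $\img(v_s^t)$. Taking the union over $s<t$ completes the proof.
\end{proof}

\begin{theorem}[converse stability]
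\label{thm:converse}
Let $\Uu,\Vv$ be q-tame, and suppose that their diagrams admit a $\delta$-matching. Then $\Uu,\Vv$ are $(\delta+2\epsilon)$-interleaved for every $\epsilon>0$.
\end{theorem}

\begin{proof}
In the vector space with basis $\Dgm(\Uu)$, let
\[
F_t=\spn\{(p^*,q^*)\mid p<t\},
\qquad
G_t=\spn\{(p^*,q^*)\mid q^*<t\}.
\]
Theorem~\ref{thm:basis} identifies $(\rad\Uu)_t$ with $F_t/G_t$, the structure maps being induced by inclusion. Define $F'_t$ and $G'_t$ in the same way for~$\Vv$.

Let $f$ be the linear map sending each point of $\Dgm(\Uu)$ to its partner in $\Dgm(\Vv)$, or to zero if it has none. Let $g$ be the corresponding map in the other direction. Then $1-gf$ is the projection onto the unmatched points. With $\eta=\delta+\epsilon$, the definition of a $\delta$-matching gives
\[
f(F_t)\subseteq F'_{t+\eta},\qquad
f(G_t)\subseteq G'_{t+\eta},\qquad
(1-gf)(F_t)\subseteq G_{t+2\eta},
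\]
and likewise with the two sides exchanged. Hence $f$ and $g$ induce an $\eta$-interleaving $\Phi,\Psi$ of $\rad\Uu$ and $\rad\Vv$.

The shifts $1_\Uu^\epsilon$ and $1_\Vv^\epsilon$ take values in the radicals, and they commute with $\Phi$ and $\Psi$ there. So $\Phi1_\Uu^\epsilon$ and $\Psi1_\Vv^\epsilon$ form an $(\eta+\epsilon)$-interleaving of $\Uu$ and~$\Vv$.
\end{proof}

\subsection{The stability theorem}
\label{subsec:stability}

This section uses only Theorem~\ref{thm:diagram} and the strip lemma.

\begin{theorem}[stability]
\label{thm:stability}
If the q-tame modules $\Uu,\Vv$ are $\delta$-interleaved, then their diagrams admit a $\delta$-matching.
\end{theorem}

\begin{proof}
Let $w$ be the mixed rank function of the interleaving.

\step{Step 1: columns.}
Fix $p^*$. Let $n$ and $(q_i^*)$ be the jump and the list of $w$ in this column, and let $\hat n$ and $(\hat q_i^*)$ be those of~$r_\Uu$. Taking $a,b$ close to $p^*$ in~\eqref{eq:vertical} gives
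\[
\hat n(t+\delta)\le n(t)\le\hat n(t-\delta)
\qquad\text{for all $t>p+\delta$.}
\]
By~\eqref{eq:list}, this means that for every $i$ and every $t>p+\delta$,
\[
t+\delta<\hat q_i^*
\quad\Longrightarrow\quad
t<q_i^*
\quad\Longrightarrow\quad
t-\delta<\hat q_i^*,
\]
where each inequality includes the assertion that the list entry exists.

Suppose $q_i^*$ exists, so that $q_i>p+\delta$. The second implication shows that $\hat q_i^*$ exists and $\hat q_i\ge q_i-\delta$. The first shows that $\hat q_i\le q_i+\delta$, since otherwise it would fail for $q_i<t<\hat q_i-\delta$. The first also shows that $q_i^*$ does exist whenever $\hat q_i>p+2\delta$.

Thus the rule $(p^*,q_i^*)\mapsto(p^*,\hat q_i^*)$, applied in every column, is an injection
\[
\sigma:\Dgm(w)\to\Dgm(\Uu).
\]
It preserves $p$, moves $q$ by at most~$\delta$, and its image contains every point with $q-p>2\delta$.

\step{Step 2: rows.}
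Reflection turns \eqref{eq:horizontal} into an inequality of the form~\eqref{eq:vertical}, by the substitution $(a,b,t)=(-d,-c,-s)$. Applying Step~1 to the reflections of $w$ and $r_\Vv$, and reflecting back, we get an injection
\[
\tau:\Dgm(w)\to\Dgm(\Vv).
\]
It preserves $q$, moves $p$ by at most~$\delta$, and its image contains every point with $q-p>2\delta$.

\step{Step 3: the matching.}
For each point $\gamma$ of $\Dgm(w)$, match $\sigma(\gamma)$ with $\tau(\gamma)$. Without decorations, the three points are
\[
\gamma=(p,q),\qquad \sigma(\gamma)=(p,q'),\qquad \tau(\gamma)=(p',q),
\]
with $|p-p'|\le\delta$ and $|q-q'|\le\delta$. Every point of either diagram with $q-p>2\delta$ has been used, so this is a $\delta$-matching.
\end{proof}

Theorem~\ref{thm:isometry} is now proved.

\subsection{The stability theorem (continued)}

It is also shown in~\cite{CdSGO} that the infimum defining $\bottle$ is attained. The isometry theorem does not require this. For completeness we include their compactness argument, phrased through Tychonoff's theorem.

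\begin{corollary}
Let $\Uu,\Vv$ be q-tame and $0\le\delta<\infty$. Then $\inter(\Uu,\Vv)\le\delta$ if and only if the diagrams $\Aa=\dgm(\Uu)$ and $\Bb=\dgm(\Vv)$ admit a $\delta$-matching.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{thm:converse}. For the other, regard the $\eta$-matchings as a subset $K_\eta$ of the compact space $\{0,1\}^{\Aa\times\Bb}$. By Theorem~\ref{thm:stability}, it is nonempty for each $\eta>\delta$.

A point with $q-p>2\eta$ has only finitely many possible partners, by~\eqref{eq:count} with $p+\eta<s<t<q-\eta$. So $K_\eta$ is defined by conditions that each involve finitely many coordinates, and it is closed. The nested sets $K_\eta$, for $\eta>\delta$, therefore have a common element. This is a $\delta$-matching.
\end{proof}

%-------------------------------------------------------------------
\section{Examples}
\label{sec:examples}

\subsection{A mixed diagram}

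Write $\Ii[p,q)$ for the module that is $\kk$ on $[p,q)$, with identity maps, and zero elsewhere. Let
\[
\Uu=\Ii[0,9)\oplus\Ii[1,10),\qquad \Vv=\Ii[0,10)\oplus\Ii[1,9).
\]
Any invertible $2\times2$ matrix, together with its inverse, defines a $1$-interleaving of these modules. Let $m$ be the entry that maps $\Ii[0,9)$ to $\Ii[0,10)$. The mixed rank function depends on the matrix only in the square $0\le s<1$, $9\le t<10$, where it is $1$ if $m\ne0$ and $0$ otherwise.

If $m\ne0$, the mixed diagram has the points $(0,10)$ and $(1,9)$, and we match the intervals with equal births. If $m=0$, it has the points $(0,9)$ and $(1,10)$, and we match the intervals with equal deaths.

\subsection{Other coefficients}

Replace vector spaces by modules over any ring, and the rank of a map by the length of its image. The proof of Lemma~\ref{lem:frobenius} is unchanged. Hence Theorems \ref{thm:diagram} and~\ref{thm:stability} give a diagram, and its stability, for every persistence module whose maps $v_s^t$ with $s<t$ have images of finite length. Compare \cite{BV,MP}, where there are finitely many critical values.

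The converse fails in this setting. The constant modules $\Zz/4$ and $\Zz/2\oplus\Zz/2$ have the same diagram, namely two points at $(-\infty,+\infty)$, but they are not $\delta$-interleaved for any~$\delta$. So the field is needed only for the converse half of the isometry theorem.

%-------------------------------------------------------------------
\end{document}
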